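\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{{\mathcal K}}
\newcommand{\Ko}{{\mathcal K}^{\prec}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title[Ramsey theorem for binary structures]{A Ramsey theorem for binary\\ homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strong amalgamation class in a finite binary language becomes a Ramsey class after adding an arbitrary linear order, provided that no orbit of the stabilizer of a finite set in its Fra\"iss\'e limit carries a nontrivial invariant quasi-order. For classes of edge-colored complete graphs, this condition is also necessary. No description of the class is needed, and it may have infinitely many minimal forbidden substructures. The general form of the theorem allows partial orders with named linear extensions, and contains the theorem of Solecki and Zhao.
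\end{abstract}

\maketitle

\section{The theorem}\label{S:theo}

A central problem of Structural Ramsey Theory, tied to Topological Dynamics by \cite{KPT}, is to determine which amalgamation classes can be expanded to Ramsey classes; see the survey \cite{HK}. Bodirsky, Pinsker and Tsankov \cite{BPT} asked whether every homogeneous structure in a finite relational language has a homogeneous Ramsey expansion in such a language. Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y recently found a counterexample with a relation of arity four, and asked what happens for binary languages \cite[Question~1]{BHK}.

The known positive results start from explicit information about the class. They include the theorems on free amalgamation classes \cite{NR1,NR3}, on partial orders with linear extensions \cite{Sok,SZ,DM}, and on generalized metric spaces \cite{Ar,Ko}. The general theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN} assumes a bound on the obstacles to completing partial structures, which has to be established for each class. Here we derive the Ramsey property of a binary class from amalgamation and a condition on definable quasi-orders.

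{\em Throughout, $\K$ is a Fra\"iss\'e class in a finite relational language with symbols of arity at most two, and $<_0,\dots,<_{p-1}$ are symbols of this language that are strict linear orders in each member of $\K$. We allow $p=0$.}

Let $M$ be the Fra\"iss\'e limit of $\K$ and let $G={\rm Aut}(M)$. For finite $W\subseteq M$, let $G_W$ be the pointwise stabilizer of $W$. By $\Ko$ we denote the class of all members of $\K$ with an additional, arbitrary, linear order $\prec$. A {\em copy} is the image of an embedding. A {\em quasi-order} is a reflexive and transitive relation. It is {\em trivial} if it is equality or contains all pairs. We consider two hypotheses.

\begin{enumerate}
\item[(H1)] If $X,Y\in\K$ agree on $X\cap Y$, and $<_0,\dots,<_{p-1}$ are extended in any way to linear orders on $X\cup Y$, then there is a member of $\K$ on $X\cup Y$ with these orders that has $X$ and $Y$ as substructures.
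\item[(H2)] For each finite $W\subseteq M$, each nontrivial $G_W$-invariant quasi-order on a $G_W$-orbit in $M$ is contained in $\leq_i$ or in $\geq_i$ for some $i<p$.
\end{enumerate}

\begin{theorem}\label{T}
Assume {\rm (H1)} and {\rm (H2)}. Then $\Ko$ is a Ramsey class. That is, for $d>0$ and $A,B\in\Ko$, there is $C\in\Ko$ such that each $d$-coloring of the copies of $A$ in $C$ is constant on the copies of $A$ in some copy of $B$.
\end{theorem}

The limit of $\Ko$ is then a homogeneous Ramsey expansion of $M$ in a finite binary language. We point out two special cases.

For $p=0$, (H1) is strong amalgamation, and (H2) says that the quasi-orders in question are all trivial. Both hold if $M$ has no algebraicity, has weak elimination of imaginaries, and does not have the strict order property. Indeed, the first two conditions make $G_W$ primitive on each of its orbits, and a nontrivial invariant partial order on an orbit has infinite chains. So \cite[Question~1]{BHK} has a positive answer for all such structures. Familiar examples are binary free amalgamation classes, tournaments, and metric spaces with distances in $\{1,\dots,n\}$.

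For $p>0$, taking $\prec$ equal to $<_0$ on $A$ and $B$ shows that $\K$ itself is Ramsey. This includes the theorem of Solecki and Zhao \cite{SZ}, where $\K$ consists of partial orders with $p$ linear extensions. There (H1) holds by taking transitive closures. To check (H2), note that each infinite orbit embeds all members of $\K$. Consider an invariant quasi-order on it contained in no $\leq_i$ and no $\geq_i$. Each pair of distinct points has a sign vector in $\{<,>\}^p$. If two vectors occur in the quasi-order, then, by transitivity, so does each vector that agrees in every coordinate with one of them. Hence all vectors occur. Composing pairs with opposite vectors yields incomparable pairs with all vectors, and composing two of these with opposite vectors yields all pairs.

Hypothesis (H2) cannot be weakened, except by allowing further total quasi-orders.

\begin{theorem}\label{T:conv}
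Assume {\rm (H1)}, and assume {\rm (H2)} for total quasi-orders. Then $\Ko$ is a Ramsey class if and only if {\rm (H2)} holds.

In particular, if $\K$ has strong amalgamation and all its binary relations are symmetric, then $\Ko$ is a Ramsey class if and only if, for each finite $W$, the group $G_W$ is primitive on each of its orbits in $M$.
\end{theorem}

\begin{corollary}\label{C:flow}
Let $p=0$, assume {\rm (H1)} and {\rm (H2)}, and let $G$ be transitive on $M$. Then the universal minimal flow of $G$ is the space of all linear orders on $M$.
\end{corollary}

These results do not settle \cite[Question~1]{BHK} in full. They give no Ramsey expansion when some orbit carries a nontrivial invariant equivalence relation, or an invariant order not extended by a named one.

The paper is organized as follows. Section~\ref{S:prod} contains a product Ramsey theorem for structures obtained by replacing points with twins. In Section~\ref{S:comp}, we show that partial structures without short induced cycles can be completed in $\K$. This is the heart of the argument and the only part of the proof of Theorem~\ref{T} that uses (H2). In Section~\ref{S:coset}, we complete two structures built from cosets in finite groups. They transfer the product theorem to arbitrary partite structures, which gives Theorem~\ref{T} in Section~\ref{S:pr}. Thanks to this transfer, we do not need an extension of the girth Ramsey theorem \cite{RR} to colorings of substructures. Theorem~\ref{T:conv} and Corollary~\ref{C:flow} are proved in Section~\ref{S:conv}.

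We assume (H1) and (H2) in Sections~\ref{S:prod}--\ref{S:pr}. By (H1), all $G_W$-orbits outside $W$ are infinite. By (H2), $G_W$ is primitive on each of them.

\section{Twins and a product Ramsey theorem}\label{S:prod}

The {\em type} of a point is its quantifier-free type, and $c(x,y)$ denotes the quantifier-free type of the pair $(x,y)$. The function $c$ takes finitely many values, and it determines the structure.

Let $a\in X$, and let $Y$ be a structure all of whose points have the type of $a$. To {\em substitute} $Y$ for $a$ is to replace $a$ by $Y$, putting $c(y,x)=c(a,x)$ for $y\in Y$ and $x\in X\setminus\{a\}$. We call $Y$ a {\em set of twins} of type $t$ if substituting it for a point of type $t$ in a member of $\K$ always gives a member of $\K$.

\begin{lemma}\label{L:twin}
Let $t$ be the type of a point of $M$. Each nonempty finite set $Y$ with $p$ linear orders can be made into a set of twins of type $t$ with these orders.
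\end{lemma}

\begin{proof}
Given $X\in\K$ and $a\in X$ of type $t$, use (H1) to amalgamate $|Y|$ copies of $X$ over $X\setminus\{a\}$, with the copies of $a$ ordered as in $Y$. So some structure on $Y$ can be substituted for this $a$. There are finitely many structures on $Y$. If each failed for some $(X,a)$, then all would fail for an amalgam of these $X$ over $a$.
\end{proof}

In $\Ko$, a set of twins may be given any order $\prec$.

Let $O$ be a finite structure in the language of $\Ko$, not necessarily in $\Ko$, whose $p+1$ orders are linear. An {\em $O$-partite structure} is an $X\in\Ko$ with a {\em projection} $X\to O$ that preserves types of points and is weakly increasing for each of the $p+1$ orders. Embeddings of $O$-partite structures commute with the projections. By (H1), $O$-partite structures have strong amalgamation, also over the empty set, since the orders can be amalgamated in each fiber separately.

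Let $A\in\Ko$. A {\em section} of an $A$-partite structure is a subset that projects isomorphically onto $A$. Given a coloring of sections, a substructure is {\em monochromatic} if all its sections have the same color.

\begin{proposition}\label{P:prod}
Let $d>0$, and let $D$ be an $A$-partite structure with nonempty fibers. There are $A$-partite structures $D'$ and $R$ such that
\begin{enumerate}
\item[(i)] $D'$ has the same points, projection and $p+1$ orders as $D$, and each section of $D$ is a section of $D'$;
\item[(ii)] for each $d$-coloring of the sections of $R$, some copy of $D'$ is monochromatic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=\{a_1,\dots,a_k\}$. By Lemma~\ref{L:twin}, make the fiber of $D$ over $a_j$ into a set of twins $Y_j$, keeping its orders. Substitute $Y_j$ for $a_j$ in $A$, for all $j$, to obtain $D'$. Every transversal of the fibers is a section of $D'$, so (i) holds.

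For a set of twins $Y$, let $Y^1=Y$, and get $Y^{m+1}$ by substituting $Y^m$ for each point of $Y$. These are sets of twins. Each $m$-coloring of the points of $Y^m$ is constant on a copy of $Y$: either each of the substituted copies of $Y^{m-1}$ contains the last color, or induction applies to one of them. Let $R_j=Y_j^{m_j}$, where $m_j=d^{|R_1|\cdots|R_{j-1}|}$, and substitute $R_j$ for $a_j$ to obtain $R$. Given a $d$-coloring of $R_1\times\dots\times R_k$, find a copy of $Y_k$ in $R_k$ whose points all induce the same coloring of $R_1\times\dots\times R_{k-1}$. Repeating this for $k-1,\dots,1$ proves (ii).
\end{proof}

We will also use the following known result. For one order it is due to Ne\v{s}et\v{r}il and R\"odl \cite{NR1} and to Abramson and Harrington \cite{AH}. The general case follows by Bodirsky's theorem on free superpositions \cite{Bo}.

\smallskip
\noindent Unrestricted Ramsey Theorem. {\em Fix a finite relational language and a nonempty set of its binary symbols. The class of all finite structures in which these symbols are linear orders is a Ramsey class.}

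\section{One-point extensions and a completion theorem}\label{S:comp}

The order $\prec$ plays no role in this section. Fix a finite set $O$ with $p$ linear orders, and call its elements {\em labels}.

A {\em partial structure over $O$} is a finite graph with $p$ linear orders on its vertex set, a type and a label for each vertex, and values $c(x,y)$ for adjacent $x,y$. We require that each clique be a member of $\K$ with the given orders, and that the labeling be injective and order preserving on each clique. A {\em completion} is a member of $\K$ on the same vertex set, with the given orders and types, that extends $c$. A graph is {\em $n$-chordal} if it has no induced cycle whose length lies in $[4,n]$.

\begin{proposition}\label{P:comp}
There is $n$, depending only on $\K$ and $O$, such that each $n$-chordal partial structure over $O$ has a completion.
\end{proposition}

We will join the vertices to all other vertices one at a time. The next definition describes one such step on one clique.

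A {\em cell} $(P,x,U)$ consists of disjoint finite sets $P$, $\{x\}$ and $U\neq\emptyset$, of $p$ linear orders on their union, of members of $\K$ on $P\cup\{x\}$ and $P\cup U$ that have these orders and agree on $P$, and of an injective order preserving labeling of $U$. Nonempty subsets of $U$ give {\em subcells}. A {\em solution} is a function $a$ on $U$ such that putting $c(x,u)=a(u)$ gives a member of $\K$ with the given orders.

For each type $t$, fix a two-point set of twins $\{y,y'\}$ of type $t$, and let $\Delta_t=\{c(y,y'),c(y',y)\}$. Let $t$ be the type of $x$ and let $\delta\in\Delta_t$. A solution $b$ is {\em $\delta$-adjacent} to a solution $a$ if $P\cup U$ extends to a member of $\K$ on $P\cup U\cup\{w,z\}$ in which both $w$ and $z$ are copies of $x$ over $P$, and
\begin{equation}\label{E:adj}
c(w,z)=\delta,\qquad c(w,u)=a(u),\qquad c(z,u)=b(u)\quad\text{for }u\in U.
\end{equation}
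Note that $w$ and $z$ are consecutive in each order of this structure.

\begin{lemma}\label{L:cell}
\begin{enumerate}
\item[(i)] Each cell has a solution, and each solution is $\delta$-adjacent to itself.
\item[(ii)] If $a$ is a solution, then each solution of a subcell that is $\delta$-adjacent to the restriction of $a$ extends to a solution $\delta$-adjacent to $a$.
\item[(iii)] If $|U|=1$, any two solutions are joined by a sequence of solutions, each of which is $\delta$-adjacent to the preceding one for some $\delta\in\Delta_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from (H1) and the definition of twins. For (ii), let $U'$ be the subcell, and amalgamate $P\cup U\cup\{w\}$ with $P\cup U'\cup\{w,z\}$, keeping $z$ next to $w$ in each order.

(iii) Let $U=\{u\}$. Embed $P\cup\{u\}$ in $M$ and realize the two solutions by $z,z'\in M$. Consider the graph on the $G_P$-orbit of $z$ whose edges are the pairs with $c(y,y')\in\Delta_t$. It has an edge, so it is connected by primitivity. Let $Y$ be the vertex set of a path from $z$ to $z'$. Amalgamate $P\cup Y$ and $P\cup\{u,z,z'\}$ disjointly over $P\cup\{z,z'\}$. In each order, $z$ and $z'$ are on the same side of $u$, and all points of $Y$ determine the same cut in $P$. So by (H1) we can put all of $Y$ on that side of $u$. The points of the path now give the required solutions.
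\end{proof}

The {\em shape} of a cell records the type of $x$, the set of labels of $U$, and, with $U$ identified with this set, the solutions and adjacency relations of all subcells. There are only finitely many shapes, although $P$ is unbounded. This is the main use of the language being binary. Shapes with one label are called {\em sorts}. Each $u\in U$ has a sort, and distinct points of $U$ have distinct sorts.

A {\em tree} is built from a root, which is given a sort, by finitely many steps of the following kind. Choose a vertex $v$ and a shape in which the sort of $v$ occurs, and add new children of $v$, one for each other sort of this shape. Together with $v$, they form a {\em block} of that shape. A solution of a tree assigns to each vertex a solution of its sort, so that each block receives a solution of its shape. Adjacency of solutions of a tree means adjacency at each vertex and on each block.

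The next lemma says that a change at the root can be absorbed within bounded distance. The pumping in its proof is similar to an argument of Larose and Tesson \cite{LT}.

\begin{lemma}\label{L:prop}
There is $h>0$ with the following property. Let $a$ be a solution of a tree of height at most $h$, and let $\beta$ be $\delta$-adjacent to the value of $a$ at the root. Then some solution has value $\beta$ at the root and agrees with $a$ at all vertices of depth $h$.
\end{lemma}

\begin{proof}
Let $q$ be the number of values of $c$ on $M$, and let $h=|O|q^22^q+1$. In this proof, a {\em variant} is a solution $\delta$-adjacent to $a$, on the tree or on a subtree.

Suppose the conclusion fails. Let $F$ be a minimal set of vertices of depth $h$ such that no variant has value $\beta$ at the root and agrees with $a$ on $F$. By Lemma~\ref{L:cell}(ii), $F\neq\emptyset$. Pick $v_h\in F$, and let $v_0,\dots,v_h$ be the path to it from the root. By minimality, there is a variant $b$ with $b(v_0)=\beta$ that agrees with $a$ on $F\setminus\{v_h\}$.

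Consider the variants on the subtree rooted at $v_j$ that agree with $a$ on the part of $F$ in this subtree. Let $Z_j$ be the set of their values at $v_j$. Then $a(v_j)\in Z_j$. Also $b(v_j)\notin Z_j$, since otherwise we could change $b$ below $v_j$ and contradict the choice of $F$. By the choice of $h$, there are $j<k<h$ such that $v_j$ and $v_k$ have the same label and
\[
a(v_j)=a(v_k),\qquad b(v_j)=b(v_k),\qquad Z_j=Z_k=:Z.
\]
Let $T$ be the subtree rooted at $v_j$ with the proper descendants of $v_k$ removed. Then $b$ agrees with $a$ on $F\cap T$, and for each variant $b'$ on $T$ that agrees with $a$ on $F\cap T$,
\begin{equation}\label{E:imp}
b'(v_k)\in Z\ \Longrightarrow\ b'(v_j)\in Z.
\end{equation}

For each block $U$ of $T$, choose a cell of its shape and a structure on $P_U\cup U\cup\{w,z\}$ as in \eqref{E:adj}. Call it a {\em piece}. Take the sets $P_U$ pairwise disjoint and disjoint from $T$, and take $w,z$ common to all pieces. The pieces agree on their intersections. Identify $w,z$ with points of $M$. A {\em link from $u$ to $u'$} is an injection of the union of the pieces into $M$ that is an embedding on each piece, fixes $w$ and $z$, and sends $v_j$ to $u$ and $v_k$ to $u'$.

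\begin{claim}\label{Cl1}
There are $u_0,u_1,\dots,u_m=u_0$ in $M$, with $u_0\neq u_1$, such that there is a link from $u_l$ to $u_{l+1}$ for each $l<m$.
\end{claim}

\noindent Proof of Claim~\ref{Cl1}. Being linked is a $G_{\{w,z\}}$-invariant relation on one orbit of this group. The pieces are glued in a tree-like way, so the union of their orders $<_i$ is acyclic, and by (H1) any choice of linear extensions of these unions is realized by a link. In particular, some distinct points are linked.

The transitive closure of the union of the orders $<_i$ does not compare $v_j$ and $v_k$. Indeed, a monotone path between them cannot pass through $w$ or $z$, since $v_j$ and $v_k$ have the same type over $\{w,z\}$. So it would pass through $v_j,v_{j+1},\dots,v_k$ and make this sequence monotone. This is impossible, as labelings preserve the orders on blocks and $v_j$, $v_k$ have the same label. Thus the quasi-order generated by the links is not equality and is contained in no $\leq_i$ or $\geq_i$. By (H2), it contains all pairs, and the claim follows.

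\smallskip

Fix such links, and let $N$ be the union of their images. The points $w,z$ are consecutive in each order on $N$. By (H1), there is a structure with $y^-<_iw<_iy^+$ for all $i$. Substitute $\{w,z\}$ for $w$ in it, and amalgamate the result with $N$ over $\{w,z\}$. In this way, we find $y^-,y^+\in M\setminus N$ such that $c(w,y^\pm)=c(z,y^\pm)$ and, in each order, the points of $N$ between $y^-$ and $y^+$ are exactly $w$ and $z$.

Let $W$ consist of $w,y^-,y^+$ and the images, under all the links, of $F\cap T$ and of the sets $P_U$. Then $z\notin W$, and $c(z,y)=c(w,y)$ for $y\in W\setminus\{w\}$. Since $c(w,u_l)\in Z$ and $c(z,u_l)\notin Z$, no $u_l$ lies in $W$. Let $\Omega$ be the $G_W$-orbit of $z$, and let
\[
\Omega_l=\{z'\in\Omega\setminus\{u_l\}\colon c(z',u_l)\in Z\}.
\]
Each $z'\in\Omega\setminus N$ lies between $y^-$ and $y^+$ in each order. So, through each link, $c(z',\cdot)$ defines a variant on $T$ that agrees with $a$ on $F\cap T$. By \eqref{E:imp}, $\Omega_{l+1}\setminus N\subseteq\Omega_l$ for all $l<m$. Hence $\Omega_0\triangle\Omega_1$ is finite.

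It follows that the group
\[
H=\{g\in G_W\colon g\Omega_0\triangle\Omega_0\text{ is finite}\}
\]
contains $G_{W\cup\{u_0\}}$ and $G_{W\cup\{u_1\}}$. The first of these is a maximal subgroup of $G_W$ by primitivity, and the second one moves $u_0$. So $H=G_W$.

Since $\delta\in\Delta_t$, there is $z_0\in M$ outside $W\cup\{u_0\}$ with $c(w,z_0)=\delta$ and with $c(z_0,y)=c(w,y)$ for all $y\in W\cup\{u_0\}$ other than $w$. Then $z_0\in\Omega_0$, while $z\notin\Omega_0$. Take $g\in G_W$ with $gz_0=z$. The set $g\Omega_0\setminus\Omega_0$ contains $z$, and it is invariant under the pointwise stabilizer of $W\cup\{u_0,gu_0\}$. As $z$ is not in this finite set, $g\Omega_0\setminus\Omega_0$ is infinite. This contradicts $H=G_W$.
\end{proof}

We now deduce that solutions can be gradually turned into a fixed one. The procedure is the dismantling of \cite{BW} and \cite{BBDL}.

\begin{lemma}\label{L:fade}
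There is $r$ and, for each sort $s$, there are maps $f^s_0,\dots,f^s_r$ from the set of solutions of $s$ to itself, with $f^s_0$ the identity and $f^s_r$ constant, such that the following holds. If $a$ is a solution of a cell $(P,x,U)$, and the values of $j\colon U\to\{0,\dots,r\}$ differ by at most $1$, then
\[
u\mapsto f^{s(u)}_{j(u)}(a(u))
\]
is a solution, where $s(u)$ is the sort of $u$.
\end{lemma}

\begin{proof}
At the start, call all solutions of all sorts {\em active}. A {\em fold} is a pair of distinct active solutions $\alpha,\beta$ of a sort $s$ with this property: in each solution of each shape, all of whose values are active, a value $\alpha$ at a point of sort $s$ can be changed to $\beta$ to give a solution. As long as there is a fold, choose one, map $\alpha$ to $\beta$ in sort $s$, and make $\alpha$ inactive. Let $r$ be the number of steps, and let $f_j$ be the composition of the first $j$ maps. Each $f_j$ sends solutions to solutions. The maps $f_j$ and $f_{j+1}$ differ on only one sort, which occurs at most once in a cell. So the displayed function is always a solution.

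It remains to see that, at the end, each sort has only one active solution. Suppose $\alpha\neq\beta$ are active in one sort. Build a tree of height at most $h$ and a solution $a$ with active values, starting with value $\alpha$ at the root. For each vertex $v$ of depth less than $h$ and each active $\beta'\neq a(v)$ of its sort, attach at $v$ a block witnessing that $a(v),\beta'$ is not a fold. By Lemma~\ref{L:cell}(iii) and repeated use of Lemma~\ref{L:prop}, there is a solution $b$ with value $\beta$ at the root that agrees with $a$ at depth $h$. Since $f_r$ fixes active values, we may replace $b$ by $f_r\circ b$ and assume that all values of $b$ are active. Let $v$ be a deepest vertex with $b(v)\neq a(v)$. Then $b$ is not a solution on the block attached at $v$ for $\beta'=b(v)$, a contradiction.
\end{proof}

A {\em family of cells} on a finite graph $C$ consists of fixed $P$ and $x$, orders on $P\cup\{x\}\cup C$, types, labels of the vertices of $C$, and values of $c$ within $P\cup\{x\}$, on the edges of $C$ and between $P$ and $C$, such that $(P,x,U)$ is a cell for each nonempty clique $U$. A solution on $S\subseteq C$ is a function on $S$ that is a solution on each such clique contained in $S$.

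Call $S\subseteq C$ {\em $\ell$-convex} if there is no induced path with at least $2$ and at most $\ell$ edges whose ends are in $S$ and whose inner vertices are outside $S$. Write $N(S)$ for the set of neighbors of vertices of $S$. The use of convex sets below follows ideas of \cite{JS}. Put $\ell_m=2+2rm$.

\begin{lemma}\label{L:ext}
Consider a family of cells on an $(\ell_m+1)$-chordal graph $C$ whose cliques have at most $m$ vertices. Each solution on an $\ell_m$-convex set extends to a solution on $C$.
\end{lemma}

\begin{proof}
We start with a fact about graphs.

\begin{claim}\label{Cl2}
If $C$ is $(\ell+1)$-chordal, $S$ is $\ell$-convex and $Q\subseteq S$, then $S\cup N(Q)$ is $(\ell-2)$-convex.
\end{claim}

\noindent Proof of Claim~\ref{Cl2}. Take an induced path violating the conclusion. Its inner vertices have no neighbors in $Q$. For each end that is not in $S$, choose a neighbor in $Q$. If a chosen vertex is adjacent to both ends, it closes an induced cycle of length in $[4,\ell]$. Otherwise, prolong the path by the chosen vertices. The only possible chord joins two chosen vertices, and it would give an induced cycle of length in $[4,\ell+1]$. So the prolonged path is induced, contradicting the convexity of $S$. The claim is proved.

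\smallskip

We use induction on $m$; for $m=0$ the graph is empty. Let a solution on an $\ell_m$-convex set $S$ be given, and let $S_j$ be the set of vertices at distance at most $j$ from $S$. For $j<r$, we extend the solution from $S_j$ to $S_{j+1}$ by adding the sets $N(u)$, $u\in S_j$, one at a time. By Claim~\ref{Cl2}, the current domain $S'$ is always $\ell_{m-1}$-convex.

To add $N(u)$, move $u$ into $P$, with $c(x,u)$ given by the solution. This yields a family of cells on the graph induced on $N(u)$, whose cliques have at most $m-1$ vertices. The set $S'\cap N(u)$ is $\ell_{m-1}$-convex in this graph, so by induction the solution extends from it to $N(u)$. As $S'$ is $2$-convex, each clique in $S'\cup N(u)$ lies in $S'$ or in $\{u\}\cup N(u)$. So we have a solution on $S'\cup N(u)$.

We end with a solution $a$ on $S_r$. Give a vertex $v$ at distance $j\leq r$ from $S$ the value $f_j^{s(v)}(a(v))$, and give each other vertex $v$ the constant value of $f_r^{s(v)}$. By Lemma~\ref{L:fade}, this is a solution on each clique in $S_r$. On any other clique, it is the image under $f_r$ of an arbitrary solution of that cell, and so is a solution too.
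\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:comp}]
Let $m=|O|$ and $n=\ell_m+2$. Starting with $P=\emptyset$, we enlarge a set $P$ of vertices and define $c$ on all pairs meeting $P$. We maintain that $P\cup U$ is a member of $\K$, with the given orders, for each clique $U$ of the original graph that is disjoint from $P$.

Let $x\notin P$. We have a family of cells on the graph $C$ induced on the vertices outside $P\cup\{x\}$. The original values $c(x,\cdot)$ are a solution on $N(x)\cap C$. This set is $\ell_m$-convex in $C$, since a path violating convexity would form with $x$ an induced cycle of length in $[4,n]$. Extend the solution to $C$ by Lemma~\ref{L:ext}, and add $x$ to $P$. When $P$ contains all vertices, we have a completion.
\end{proof}

\section{Certain coset structures}\label{S:coset}

We now construct the partial structures to which Proposition~\ref{P:comp} will be applied.

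Let $E$ be a finite set, and let $\Phi$ be the free product of groups of order two generated by the elements of $E$. All actions in this section are on the right. For a quotient $\Gamma$ of $\Phi$ and $\alpha\subseteq E$, let $\Gamma[\alpha]$ be the subgroup generated by $\alpha$. A {\em coset cycle} of length $m\geq2$ is a sequence of sets $\alpha_i\subseteq E$ and elements $h_i\in\Gamma[\alpha_i]$, indexed modulo $m$, such that $h_1\cdots h_m=1$ and, for all $i$,
\begin{equation}\label{E:cyc}
h_i\notin\Gamma[\alpha_{i-1}\cap\alpha_i]\,\Gamma[\alpha_i\cap\alpha_{i+1}].
\end{equation}
The absence of coset cycles of length $2$ means that $\Gamma[\alpha]\cap\Gamma[\beta]=\Gamma[\alpha\cap\beta]$ for all $\alpha,\beta$.

The next lemma and its proof are due to Otto \cite{Ot}. We give the argument in the form we need.

\begin{lemma}\label{L:otto}
For each $n\geq 2$ and each finite quotient $\Gamma_0$ of $\Phi$, the map $\Phi\to\Gamma_0$ factors through a finite quotient $\Gamma$ with no coset cycles of length at most $n$.
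\end{lemma}

\begin{proof}
Let $\Gamma$ be a finite quotient. Let $\alpha_1,\dots,\alpha_m\subseteq E$, with $m\leq n$, and let $h_i\in\Gamma[\alpha_i]$ satisfy \eqref{E:cyc} for $1<i<m$. Take disjoint copies $K_i$ of $\Gamma[\alpha_i]$, and, for $i<m$ and $g\in\Gamma[\alpha_i\cap\alpha_{i+1}]$, identify $h_ig\in K_i$ with $g\in K_{i+1}$. By \eqref{E:cyc}, the two glued subsets of $K_i$ are disjoint. Let $e\in E$ act by multiplication on each $K_i$ with $e\in\alpha_i$, and fix all other points. We call the resulting $\Phi$-set a {\em chain over $\Gamma$} of {\em rank} $\max|\alpha_i|$.

Let $\Gamma_{k+1}$ be the permutation group induced by $\Phi$ on the disjoint union of $\Gamma_k$ and all chains over $\Gamma_k$ of rank at most $k$. We show by induction on $k$ that, for $|\beta|\leq k$,
\begin{enumerate}
\item[(a$_k$)] $\Gamma_k$ has no coset cycle of length at most $n$ with all $\alpha_i\subseteq\beta$;
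\item[(b$_k$)] the natural map $\Gamma_{k+1}[\beta]\to\Gamma_k[\beta]$ is an isomorphism.
\end{enumerate}
Then $\Gamma=\Gamma_{|E|}$ is as required. Statement (a$_0$) is clear.

For (b$_k$), we show that the action of $\beta$ on each of its orbits in a chain over $\Gamma_k$ of rank at most $k$ factors through $\Gamma_k[\beta]$. If the orbit meets some $K_i$ with $\beta\subseteq\alpha_i$, it is a coset of $\Gamma_k[\beta]$. Otherwise, $|\alpha_i\cap\beta|<k$ for each $K_i$ that it meets. By (a$_k$), a coset of $\Gamma_k[\alpha_i\cap\beta]$ in $K_i$ meets $K_{i\pm1}$ in at most one coset of $\Gamma_k[\alpha_i\cap\alpha_{i\pm1}\cap\beta]$. So the orbit is itself a chain, for an interval of the sets $\alpha_i\cap\beta$. By (b$_{k-1}$), it is a chain over $\Gamma_{k-1}$ of rank less than $k$, and $\Gamma_k$ acts on it by definition.

For (a$_{k+1}$), suppose there is such a coset cycle, with $|\beta|\leq k+1$. By \eqref{E:cyc}, $\alpha_i\not\subseteq\alpha_{i+1}$ for all $i$, so all $\alpha_i$ are proper subsets of $\beta$. By (b$_k$), the cycle defines a chain over $\Gamma_k$ of rank at most $k$. In it, $h_1\cdots h_m$ moves $1\in K_1$ to $h_m\in K_m$, which by \eqref{E:cyc} lies in no other $K_i$. This contradicts $h_1\cdots h_m=1$.
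\end{proof}

Let $\Gamma$ be as in Lemma~\ref{L:otto}, with $n\geq3$. Let $V$ be a finite set, and let $\alpha_v\subseteq E$ for $v\in V$. For $g\in\Gamma$, the {\em $g$-lift} of $v$ is the pair $(v,g\Gamma[\alpha_v])$, and the {\em chamber} of $g$ is the set of $g$-lifts of all $v\in V$. We index chambers by $\Gamma$ and count them accordingly. The {\em coset graph} has all lifts as vertices, two of them being adjacent if they lie in a common chamber.

\begin{lemma}\label{L:coset}
The coset graph is $n$-chordal, and each of its cliques lies in a chamber. The $g$-lift and the $g'$-lift of a nonempty $V'\subseteq V$ coincide if and only if $g^{-1}g'\in\Gamma[\bigcap_{v\in V'}\alpha_v]$.
\end{lemma}

\begin{proof}
The last assertion holds because there are no coset cycles of length $2$. For the same reason, the family of all cosets $g\Gamma[\alpha]$ is closed under nonempty intersections.

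Let $K_1,\dots,K_m$, with $3\leq m\leq n$, be a cyclic sequence of such cosets, and let $g_i\in K_{i-1}\cap K_i$. The elements $h_i=g_i^{-1}g_{i+1}$ do not form a coset cycle, so \eqref{E:cyc} fails for some $i$. This gives a point of $K_{i-1}\cap K_i\cap K_{i+1}$. For $m\geq4$, we get that the graph is $n$-chordal. The case $m=3$, together with closure under intersections, shows by induction that any family of pairwise intersecting cosets has a common point.
\end{proof}

Fix $A\in\Ko$. The first application of coset graphs is a form of Moore's convex Ramsey property \cite{Mo}.

\begin{lemma}\label{L:avg}
Let $X,Y$ be $A$-partite structures and let $\epsilon>0$. There is an $A$-partite structure $C$ such that, for each set $\mathcal M$ of copies of $X$ in $C$, there is a random embedding $f\colon Y\to C$ for which the probabilities
\[
{\mathbb P}\big(f(X')\in{\mathcal M}\big),
\]
where $X'$ ranges over the copies of $X$ in $Y$, differ by at most $\epsilon$.
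\end{lemma}

\begin{proof}
Divide $[0,1]$ into $d$ intervals of length at most $\epsilon$. Code the projections to $A$ by unary predicates. By the Unrestricted Ramsey Theorem, there is a finite structure $V$, with $p+1$ linear orders, such that each $d$-coloring of the copies of $X$ in $V$ is constant inside some copy of $Y$. Let $\mathcal Y$ be the set of copies of $Y$ in $V$. Let $E$ be the set of two-element subsets of $\mathcal Y$, acting on $\mathcal Y$ as transpositions, and put
\[
\alpha_v=\big\{\{Y_1,Y_2\}\in E\colon v\in Y_1\cap Y_2\big\}.
\]
Take $n\geq 3$ from Proposition~\ref{P:comp} for $O=V$. By Lemma~\ref{L:otto}, take $\Gamma$ for this $n$ so that it acts on $\mathcal Y$ in the way described.

Fix $Y_0\in\mathcal Y$. In the coset graph, keep the $g$-lift of $v$ only if $v\in Y_0\cdot g$. This condition depends only on the lift, since $\Gamma[\alpha_v]$ preserves the set of members of $\mathcal Y$ containing $v$. On the induced subgraph, pull back from $V$ the types, the values of $c$ on edges, and the projection to $A$. In each of the $p+1$ orders, compare vertices first by their images in $A$, then by their images in $V$, and then arbitrarily. The part kept of the chamber of $g$ is now a copy of $Y_0\cdot g$. By Lemma~\ref{L:coset}, we have an $n$-chordal partial structure over $V$. Its completion, with the order $\prec$ and the projection, is an $A$-partite structure $C$.

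Let $\mathcal M$ be given. For a copy $X'$ of $X$ contained in $Y_1\in\mathcal Y$, let $\phi(X')$ be the probability that the $g$-lift of $X'$ is in $\mathcal M$, where $g$ is uniformly distributed subject to $Y_0\cdot g=Y_1$. This number does not depend on $Y_1$. Indeed, if also $X'\subseteq Y_2$ and $e=\{Y_1,Y_2\}\in E$, then $g\mapsto ge$ is a bijection between the two sets of group elements, and it preserves the lift of $X'$. Color $X'$ by the interval containing $\phi(X')$, and color the remaining copies of $X$ in $V$ arbitrarily. This coloring is constant inside some $Y_1\in\mathcal Y$. Let $f$ be the isomorphism from $Y$ to $Y_1$ followed by the $g$-lift, with $g$ as above.
\end{proof}

The second application lets us change the part of a structure that lies outside its sections. It uses the random placement method of Ne\v{s}et\v{r}il and R\"odl \cite{NR2}, which was developed further in \cite{AKL} and \cite{BJM}.

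\begin{lemma}\label{L:exch}
Let $D$ be an $A$-partite structure having a section, let $D'$ satisfy Proposition~\ref{P:prod}{\rm (i)}, and let $d>0$ and $\epsilon>0$. There are an $A$-partite structure $T$ and a nonempty finite family ${\mathcal D}'$ of copies of $D'$ in $T$ with the following property. If, under a $d$-coloring of the sections of $T$, at least $\epsilon|{\mathcal D}'|$ members of ${\mathcal D}'$ are monochromatic, then some copy of $D$ in $T$ is monochromatic.
\end{lemma}

\begin{proof}
Let $V$ be the common set of points of $D$ and $D'$, and let $\Sigma$ be the set of sections of $D$. Let $k$ be large, and put
\[
E=\Sigma\times\{1,\dots,k\},\qquad \alpha_v=\{(\sigma,j)\in E\colon v\in\sigma\}.
\]
Take $n\geq3$ from Proposition~\ref{P:comp} for $O=V$, and take $\Gamma$ from Lemma~\ref{L:otto} for $\Gamma_0=(\Z/2\Z)^E$. Each lift of a member of $\Sigma$ lies in at least $2^k$ chambers. So there are at most $|\Sigma||\Gamma|2^{-k}$ such lifts.

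Mark each $g\in\Gamma$ with $D$ or $D'$, independently and with equal probabilities. Given a $d$-coloring of the lifts of members of $\Sigma$, call $g$ {\em good} if the $g$-lifts of all members of $\Sigma$ have the same color. Consider the event that, for some coloring, at least $\epsilon|\Gamma|/2$ elements are good and no good element is marked with $D$. Its probability is at most
\[
d^{\,|\Sigma||\Gamma|2^{-k}}\cdot2^{-\epsilon|\Gamma|/2},
\]
which is less than $1/2$ for large $k$, since $|\Gamma|\geq2^k$. With probability at least $1/2$, at least half of $\Gamma$ is marked with $D'$. Fix a marking that has this property and avoids the event.

Put on each chamber the structure of its mark. By Lemma~\ref{L:coset}, the intersection of the chambers of distinct group elements lies over a subset of a member of $\Sigma$, where $D$ and $D'$ agree. So this is well defined. In each order, compare vertices by their images in $V$, breaking ties arbitrarily. We get an $n$-chordal partial structure over $V$. Its completion is an $A$-partite structure $T$. Let ${\mathcal D}'$ be the family of chambers marked with $D'$.

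If $\epsilon|{\mathcal D}'|$ of these chambers are monochromatic, then at least $\epsilon|\Gamma|/2$ elements are good. So some good element is marked with $D$, and its chamber is a monochromatic copy of $D$.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:pr}

Fix $d>0$ and $A,B\in\Ko$, with $A$ nonempty. We first combine the preceding results into a partite lemma.

\begin{proposition}\label{P:part}
For each $A$-partite structure $D$, there is an $A$-partite structure $C$ such that, for each $d$-coloring of the sections of $C$, some copy of $D$ is monochromatic.
\end{proposition}

\begin{proof}
We may assume that $D$ has a section. Take $D'$ and $R$ from Proposition~\ref{P:prod}. Let $m$ be the number of copies of $D'$ in $R$, and let $\epsilon=1/(2m)$. Take $T$ and ${\mathcal D}'$ from Lemma~\ref{L:exch}. Let $Y$ be an $A$-partite structure containing $R$ and $T$, and take $C$ from Lemma~\ref{L:avg} for $X=D'$, $Y$ and $\epsilon$.

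Color the sections of $C$ with $d$ colors. Let $\mathcal M$ be the set of monochromatic copies of $D'$, and let $f\colon Y\to C$ be the corresponding random embedding. Every value of $f$ maps some copy of $D'$ in $R$ into $\mathcal M$. So one of these copies is mapped into $\mathcal M$ with probability at least $2\epsilon$. Therefore every copy of $D'$ in $Y$ is mapped into $\mathcal M$ with probability at least $\epsilon$. It follows that some value of $f$ maps at least $\epsilon|{\mathcal D}'|$ members of ${\mathcal D}'$ into $\mathcal M$. For this value, $f(T)$ contains a monochromatic copy of $D$.
\end{proof}

We finish with the partite construction of \cite{NR3}, carried out inside $\Ko$. By the Unrestricted Ramsey Theorem, there is a finite structure $O$, with $p+1$ linear orders, such that each $d$-coloring of the copies of $A$ in $O$ is constant inside some copy of $B$. Let $A_1,\dots,A_k$ list the copies of $A$ in $O$. Let $C_0$ be an $O$-partite structure that contains, for each copy of $B$ in $O$, a substructure projecting isomorphically onto it.

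Suppose $C_{j-1}$ is defined. Its part $D_j$ lying over $A_j$ is an $A_j$-partite structure. Let $H_j$ be given for $D_j$ by Proposition~\ref{P:part}. Amalgamating repeatedly, extend $H_j$ to an $O$-partite structure $C_j$ in which each embedding of $D_j$ into $H_j$ extends to an embedding of $C_{j-1}$.

We claim that $C=C_k$ works. Color the copies of $A$ in $C$ with $d$ colors. Using the choice of $H_k,\dots,H_1$ in turn, we find a copy of $C_0$ in which, for each $j$, all copies of $A$ projecting isomorphically onto $A_j$ have one color. Give this color to $A_j$, or any color if there are no such copies. The resulting coloring is constant inside some copy of $B$ in $O$. In our copy of $C_0$, take a substructure projecting isomorphically onto it. This is a copy of $B$ in which all copies of $A$ have the same color. \qed

\section{On the relationship between (H2) and the Ramsey property}\label{S:conv}

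In this section, we assume (H1) and that $\Ko$ is a Ramsey class. The idea of comparing $\prec$ with a second linear order is standard. For partial orders it is used in \cite{Sok}.

Let $W\subseteq M$ be finite, let $\Omega$ be an infinite $G_W$-orbit, and let $L$ be any linear order on $\Omega$. Let $\theta$ assign a sign to each value taken by $c$ on pairs of distinct points of $\Omega$. For a finite $X\subseteq\Omega$ with a linear order $\prec$, define a tournament $\prec^\theta$ on $X$ by reversing those pairs $x\prec y$ for which $\theta(c(x,y))$ is negative.

\begin{lemma}\label{L:can}
There is $\theta$ such that, for each such $(X,\prec)$, some $g\in G_W$ embeds $(X,\prec^\theta)$ into $(\Omega,L)$.
\end{lemma}

\begin{proof}
For each embedding $e\colon W\to M$, choose $g_e\in G$ such that $g_e\circ e$ is the identity on $W$. Given $(X,\prec)$, extend $\prec$ to $W\cup X$ by putting $W$ first. View any member of $\Ko$ as an ordered subset of $M$. For $x\prec y$ in $X$, color an embedding $f$ of $W\cup\{x,y\}$ into it according to whether $g_ef(x)\,L\,g_ef(y)$, where $e$ is the restriction of $f$ to $W$. Apply the Ramsey property once for each value of $c(x,y)$. We get an embedding $f\colon W\cup X\to M$ for which this color depends only on $c(x,y)$. The map $g_e\circ f$ extends to an element of $G_W$. So some $\theta$ works for $(X,\prec)$.

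There are finitely many $\theta$. If each failed for some $(X,\prec)$, then all would fail for a disjoint amalgam of these sets over $W$.
\end{proof}

Fix such a $\theta$. Each $\prec^\theta$ is then a linear order. Write $x\lhd y$ if $x\prec^\theta y$ for both orders $\prec$ of $\{x,y\}$. This is a $G_W$-invariant strict partial order on $\Omega$. Note that
\begin{enumerate}
\item[($*$)] if $x,y,z$ are distinct and $y$ is $\lhd$-incomparable with both $x$ and $z$, then $x\prec^\theta y\prec^\theta z$ for some $\prec$.
\end{enumerate}
By ($*$) and its version with $x$ and $z$ exchanged, $\lhd$-incomparability is transitive. So $\lhd$ is the strict part of an invariant total quasi-order.

\begin{proof}[Proof of Theorem~\ref{T:conv}]
One direction is Theorem~\ref{T}. For the other, let $\sqsubseteq$ be a nontrivial invariant quasi-order on $\Omega$. Choose $L$ so that it extends the strict part of $\sqsubseteq$ and the equivalence classes of $\sqsubseteq$ are $L$-intervals. By Lemma~\ref{L:can}, all orders $\prec^\theta$ have these two properties. By assumption, $\lhd$ is empty or is one of $<_i$, $>_i$.

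If $\lhd$ is empty, then so is the strict part of $\sqsubseteq$. So $\sqsubseteq$ is a nontrivial equivalence relation, and ($*$) puts a point between two points of another class, a contradiction.

Thus all orders $\prec^\theta$ are restrictions of one $<_i$ or $>_i$. It suffices to show that the classes of $\sqsubseteq$ are singletons. Otherwise, since $G_W$ is transitive on $\Omega$, there are $x<_iy$ and $x<_iz$ with $z$ in the class of $x$ and $y$ outside it. By (H1), applied over $W\cup\{x\}$, we can choose them with $y<_iz$. This again contradicts the classes being intervals.

Finally, suppose all binary relations are symmetric. Then $p=0$, and each invariant quasi-order on an orbit is an equivalence relation. So (H2) holds for total quasi-orders, and (H2) itself is the stated primitivity condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:flow}]
By Theorem~\ref{T}, the above applies to $W=\emptyset$, $\Omega=M$ and any linear order $L$ on $M$. By (H2), $\lhd$ is empty. So $\prec^\theta$ arises from $\prec$ by reversing a set of unordered pairs that does not depend on $\prec$. Reversing exactly one or exactly two pairs of a triple turns some linear order into a cycle. Hence $\theta$ is constant, and by Lemma~\ref{L:can} each member of $\Ko$ embeds into $(M,L)$. Thus the flow of all linear orders on $M$ is minimal. For a Ramsey Fra\"iss\'e class $\Ko$, minimality of this flow implies that it is the universal minimal flow of $G$, by \cite[Theorems 7.4 and 7.5]{KPT}.
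\end{proof}

\end{document}
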